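\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\Bound}{\mathbb B}
\newcommand{\Comp}{\mathbb K}
\newcommand{\Mult}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\hW}{\widehat W}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cst}{\ensuremath{\mathrm C^*}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}

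\begin{document}
\title[Exactness of twisted tensor products]{Exactness of twisted tensor products and quantum group actions on the Cuntz algebra $\cO_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the quantum group-twisted tensor product with a \Cst-algebra $D$ is exact with respect to all invariant ideals. For a regular locally compact quantum group, this happens if and only if $D$ has an equivariantly nuclear embedding. If $D$ is separable and unital, it happens if and only if $D$ embeds equivariantly into $\cO_2$ with an equivariantly nuclear coaction. We deduce that a regular locally compact quantum group is exact if and only if it has such a coaction on $\cO_2$.
\end{abstract}
\maketitle

\section{Introduction}

Exactness is defined by a functor, but it is mostly used through embeddings. For instance, the minimal tensor product with a separable \Cst-algebra $D$ is exact if and only if $D$ has a faithful nuclear representation, if and only if $D$ embeds into the Cuntz algebra $\cO_2$ \cite{K,KP}. The reduced crossed product by a second countable locally compact group is exact if and only if the group acts amenably on a compact space \cite{Oz,AD,BCL}. Both functors are instances of the twisted tensor product of Meyer, Roy and Woronowicz, who propose the corresponding notion of exactness for coactions and leave its study open \cite[\S5.3]{MRW}.

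We shall prove the embedding theorems for twisted tensor products. Our data are a regular, second countable locally compact quantum group $\HH$ with dual $\G$, and an $\HH$-\Cst-algebra $D$. We call $D$ \emph{$\HH$-exact} if
\[
0\to I\boxtimes D\to C\boxtimes D\to (C/I)\boxtimes D\to0
\]
is exact for each $\G$-\Cst-algebra $C$ and each invariant ideal $I$. We call an equivariant homomorphism \emph{$\HH$-nuclear} if it is approximated by coefficients of almost invariant vectors in a regular representation (Definition~\ref{def:nuclear}). If the identity map of $N$ is $\HH$-nuclear, then $N$ is nuclear, and its full and reduced crossed products are equal and nuclear. If $\HH$ is a group, then the action on $N$ is amenable.

We show that $D$ is $\HH$-exact if and only if it has an $\HH$-nuclear embedding into some $\HH$-\Cst-algebra (Theorem~\ref{the:nuclear}). If $D$ is separable and unital, then we may take the target to be $\cO_2$, with a coaction for which the identity map is $\HH$-nuclear (Theorem~\ref{the:O2}). The case $D=\C$ says that the reduced crossed product by $\HH$ is exact if and only if $\HH$ has such a coaction on $\cO_2$ (Theorem~\ref{the:qg}). Thus $\cO_2$ takes the place of the compact space in the theorem for groups.

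Here are some special cases.

First, let $\HH$ be trivial. Then we recover the two theorems of Kirchberg. Our proof of the $\cO_2$-embedding theorem uses neither cones nor crossed products by $\mathbb Z$.

Secondly, let $\HH$ be a group and $D=\C$. Then we recover the theorem of Brodzki, Cave and Li.

Thirdly, let $\HH$ be a discrete quantum group. Then $D$ is $\HH$-exact if and only if its reduced crossed product is an exact \Cst-algebra. So the reduced group \Cst-algebra of $\HH$ is exact if and only if it lies in a nuclear crossed product $\cO_2\rtimes\HH$.

Finally, let $\HH$ be a compact quantum group. Then every continuous coaction on a separable exact \Cst-algebra is the restriction of a continuous coaction on $\cO_2$.

Two points about the scope should be kept in mind. We do not treat non-regular quantum groups. And the coaction on $C/I$ need not be injective, whereas the definition in \cite{MRW} only tests extensions where it is. This makes no difference if $\HH$ is exact, and then we get a complete description of the separable algebras that are exact in the sense of \cite{MRW} (Corollary~\ref{cor:MRW}). For non-exact $\HH$, the two notions differ already for $D=\C$, and we do not characterise the weaker one. Similarly, the choice makes no difference for the exactness of $\HH$ itself if $\HH$ is coamenable or, more generally, if $\G$ is exact.

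The proofs have two parts. In the first, exactness is turned into a uniform estimate: norms in $C\boxtimes D$ may be computed on a finite-dimensional subspace that does not depend on $C$. Wittstock's extension theorem then produces almost invariant vectors. This follows the operator space approach to exactness \cite{Pi}. The estimate is an analogue of operator norm localisation \cite{CTWY}, which is equivalent to property~A by Sako \cite{Sa}. For groups, a related description of exactness by ultraproducts appears in \cite{Ultra}.

In the second part, we use these vectors to build scaling elements, in the sense of Blackadar and Cuntz \cite{BC}, in a stabilised Toeplitz algebra. They give projections that are almost invariant and almost commute with $D$. An approximate intertwining in the style of Elliott and of Evans and Kishimoto yields an $\HH$-nuclear embedding of $D$ into an algebra that is again $\HH$-exact. Then we iterate.

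For groups, equivariant versions of the $\cO_2$-theorems are due to Szab\'o \cite{Sz}, Suzuki \cite{Su}, and Gabe and Szab\'o \cite[Theorem~G]{GS}, and amenable actions on Kirchberg algebras are built from Toeplitz algebras by Ozawa and Suzuki \cite{OS}. For discrete quantum groups, Vaes and Vergnioux \cite[Proposition~4.4]{VV} deduce exactness from an amenable action on a unital nuclear \Cst-algebra. Theorem~\ref{the:qg} is a converse, with $\HH$-nuclearity in place of their amenability condition, and it does not need discreteness. Gir\'on Pacheco, Kitamura and Neagu \cite{GKN} construct actions of all countable unitary tensor categories on $\cO_2$ with an approximation property; these are actions by correspondences and do not detect exactness. Our definition of $\HH$-nuclearity is modelled on weak containment of equivariant correspondences, which De Commer and De Ro \cite{DD} study for von Neumann algebras.

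\section{Preliminaries}

Square brackets denote closed linear spans. We use the conventions and the leg notation of \cite{MRW}. In particular, representations are nondegenerate, and a morphism $C\to D$ is a nondegenerate $^*$-homomorphism $C\to\Mult(D)$.

\subsection{Quantum groups}

Let $\G=(A,\Delta_A)$ be a locally compact quantum group \cite{KV} with separable $A$, and let $\HH=(B,\Delta_B)$ be its dual. The reduced bicharacter $W\in\Mult(B\otimes A)$ satisfies
\[
(\id\otimes\Delta_A)W=W_{12}W_{13},\qquad(\Delta_B\otimes\id)W=W_{23}W_{13}.
\]
Let $\hW=W_{21}^*\in\Mult(A\otimes B)$. The regular representations of $A$ and $B$ on $\cH=L^2(\G)$ form a Heisenberg pair $(\pi,\hat\pi)$. Conjugating $\hat\pi$ by the product of the two modular conjugations gives a representation $\hat\pi'$ that commutes with $\hat\pi$, such that $(\pi,\hat\pi')$ is an anti-Heisenberg pair. This means that
\begin{align}
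(\pi\otimes\id)\Delta_A(a)&=W_{\hat\pi2}\,\pi(a)_1W_{\hat\pi2}^*,&
(\hat\pi\otimes\id)\Delta_B(b)&=\hW_{\pi2}\,\hat\pi(b)_1\hW_{\pi2}^*,\label{eq:Heis}\\
(\id\otimes\pi)\Delta_A(a)&=\hW_{1\hat\pi'}\,\pi(a)_2\hW_{1\hat\pi'}^*,&
(\id\otimes\hat\pi')\Delta_B(b)&=W_{1\pi}\,\hat\pi'(b)_2W_{1\pi}^*.\label{eq:anti}
\end{align}
Let $A_*$ and $B_*$ be the spaces of normal functionals. By Cohen's factorisation theorem, each $\omega\in A_*$ has the forms $\omega'(a\,\cdot)$ and $\omega''(\cdot\,a')$ with $a,a'\in A$ and $\omega',\omega''\in A_*$.

\emph{We assume throughout that $\G$, or equivalently $\HH$, is regular.} Then
\begin{equation}\label{eq:regular}
[(A\otimes1)\hW(1\otimes B)]=A\otimes B=[(1\otimes B)\hW(A\otimes1)].
\end{equation}
The first equality is \cite[Proposition~3.6]{BS}, and the unitary antipodes turn it into the second. Everything below remains true when $\G$ and $\HH$ are exchanged.

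A representation $\rho$ of $A$ on $\cK$ gives a corepresentation $V=\hW_{\rho2}$ of $\HH$. If $\rho'$ on $\cL$ gives $V'$, then the tensor product $V_{13}V'_{23}$ on $\cK\otimes\cL$ comes from
\begin{equation}\label{eq:tilde}
\tilde\rho(a)=(\rho\otimes\rho')\bigl(\Delta_A(a)_{21}\bigr).
\end{equation}
For an operator $t\colon\cK\to\cL$ between Hilbert spaces with corepresentations $V$ and $V'$ of $\HH$, we write
\begin{equation}\label{eq:delta}
\delta(t)=V'(t\otimes1)V^*.
\end{equation}

\subsection{Continuous coactions}

A \emph{$\G$-\Cst-algebra} is a \Cst-algebra $C$ with an injective comodule morphism $\gamma\colon C\to C\otimes A$ that satisfies the Podle\'s condition $[\gamma(C)(1\otimes A)]=C\otimes A$. We denote coactions of $\G$ by $\gamma$ and coactions of $\HH$ by $\delta$. For $s\in\Mult(C)$, $\omega\in A_*$ and a representation $\rho$ of $A$, let
\[
\omega*s=(\id\otimes\omega)\gamma(s),\qquad\gamma_\rho=(\id\otimes\rho)\gamma.
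\]
The Podle\'s condition implies $[A_**C]=C$. A bounded net $(s_i)$ is \emph{asymptotically invariant} if
\[
\norm{(\gamma(s_i)-s_i\otimes1)(1\otimes a)}+\norm{(1\otimes a)(\gamma(s_i)-s_i\otimes1)}\to0\qquad\text{for all }a\in A.
\]

The following lemma is a variant of a computation by Baaj, Skandalis and Vaes \cite[Proposition~5.8]{BSV}. It applies to \eqref{eq:delta} by taking $E=\Comp(\cK\oplus\cL)$.

\begin{lemma}\label{lem:smooth}
Let $\gamma\colon E\to E\otimes A$ be an injective comodule morphism, not assumed to satisfy the Podle\'s condition.
\begin{enumerate}
\item Given $\omega\in A_*$, $a\in A$ and $\varepsilon>0$, there are finitely many $\omega_k\in A_*$ and $a_k\in A$ with
\[
\Bigl\lVert\gamma(\omega*s)(1\otimes a)-\sum(\omega_k*s)\otimes a_k\Bigr\rVert\le\varepsilon\norm s\qquad\text{for all }s\in\Mult(E).
\]
\item If $S\subseteq\Mult(E)$ is self-adjoint, then $A_**S$ generates a $\G$-\Cst-algebra.
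\item Let $(s_i)$ be a bounded net in $\Mult(E)$ with $(\gamma(s_i)-s_i\otimes1)(1\otimes a)\to0$ for all $a\in A$, and let $\omega\in A_*$ be a state. Then $\omega*s_i-s_i\to0$, and $(\omega*s_i)$ and $(s_i)$ are asymptotically invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
We view vectors as operators $\C\to\cH$. If $\omega=\eta^*\pi(\cdot)\eta'$, then \eqref{eq:anti} gives
\[
\gamma(\omega*s)(1\otimes a)=\eta_3^*\,\hW_{2\hat\pi'}\,\gamma_\pi(s)_{13}\,\hW_{2\hat\pi'}^*\,a_2\,\eta'_3.
\]
We have $\hW_{1\hat\pi'}^*(A\otimes\cH)=A\otimes\cH$, and $[(1\otimes\cH^*)\hW_{1\hat\pi'}(A\otimes1)]=A\otimes\cH^*$ by \eqref{eq:regular}. Use the first equality, move the elements of $A$ past $\gamma_\pi(s)_{13}$, and then use the second. This proves (1). It also proves $[\gamma(X)(1\otimes A)]=X\otimes A$ for the self-adjoint space $X=[A_**S]$. This equality passes to products of subspaces, which gives (2).

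The assumption in (3) implies $\mu*s_i-\mu(1)s_i\to0$ for all $\mu\in A_*$, and then the same holds for $s_i^*$. Now (1) for $s=s_i$ and for $s=1$ gives $\gamma(\omega*s_i)(1\otimes a)-s_i\otimes a\to0$. The same argument works for $s_i^*$.
\end{proof}

Let $\cE$ be a Hilbert module over an $\HH$-\Cst-algebra $N$. Let $\epsilon\colon\cE\to\Bound(N\otimes B,\cE\otimes B)$ be a comodule map that is compatible with the module structure and the inner product and satisfies $[\epsilon(\cE)(1\otimes B)]=\cE\otimes B$. It induces an injective comodule morphism on the linking algebra $\Comp(N\oplus\cE)$, see \cite{BS0}. Lemma~\ref{lem:smooth}(2) for $S=N\cup\cE\cup\cE^*$ shows that the linking algebra is an $\HH$-\Cst-algebra. So $\cE$ is an \emph{equivariant Hilbert module} as in \cite[\S5.4]{MRW}. In particular, if $V$ is a corepresentation on $\cK$, then $\cK$ is an equivariant Hilbert $\C$-module, and $\cK\otimes\cE$ is an equivariant Hilbert $N$-module for the coaction $\eta\otimes x\mapsto V_{13}(\eta\otimes\epsilon(x))$.

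We also need a standard fact, compare \cite{BS0}.

\begin{lemma}\label{lem:unit}
Any $\G$-\Cst-algebra $E$ has an approximate unit of positive contractions that is asymptotically invariant and quasi-central in $\Mult(E)$.
\end{lemma}

\begin{proof}
For any approximate unit $(e_\lambda)$, the bounded nets $(\gamma(e_\lambda)-e_\lambda\otimes1)(1\otimes a)$ in $E\otimes A$ and $e_\lambda m-me_\lambda$ in $E$ converge strictly to $0$. Hence they converge weakly to $0$. Now take convex combinations.
\end{proof}

\subsection{Twisted tensor products}

Let $D$ be an $\HH$-\Cst-algebra. The \emph{regular representation} induced by a representation $\psi_0$ of $D$ on $\cK_0$ consists of
\[
\cK=\cK_0\otimes\cH,\qquad\psi=(\psi_0\otimes\hat\pi)\delta,\qquad\rho=1\otimes\pi,\qquad V=\hW_{\rho2}.
\]
The pair $(\psi,V)$ is covariant. If $\psi_0$ is faithful, then the twisted tensor product of a $\G$-\Cst-algebra $C$ with $D$ for the bicharacter $W$ is
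\[
C\boxtimes D=[\iota(C)\iota(D)]\subseteq\Mult(C\otimes\Comp(\cK)),\qquad\iota(c)=\gamma_\rho(c),\quad\iota(d)=1\otimes\psi(d).
\]
It is functorial for equivariant $^*$-homomorphisms and preserves injectivity \cite[\S5.2]{MRW}. By the symmetry of $\boxtimes$ and \cite[\S6.3]{MRW}, there is an isomorphism
\begin{equation}\label{eq:crossed}
A\boxtimes D\cong[\rho(A)\psi(D)]=:D\rtimes\HH,\qquad\iota(a)\iota(d)\mapsto\rho(a)\psi(d).
\end{equation}
Here $D\rtimes\HH$ is the reduced crossed product.

An ideal $I$ in $C$ is \emph{invariant} if $[\gamma(I)(1\otimes A)]=I\otimes A$. Then $C/I$ inherits a comodule morphism that satisfies the Podle\'s condition, but need not be injective. We write $q$ for the quotient map and for the maps that it induces on tensor products, and we let $(C/I)\boxtimes D=q(C\boxtimes D)$. If $(e_\lambda)$ is an approximate unit in $I$, then
\begin{equation}\label{eq:dist}
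\dist(x,I\boxtimes D)=\lim\norm{x-\iota(e_\lambda)x}\qquad\text{for }x\in C\boxtimes D.
\end{equation}

\section{Exactness and nuclear embeddings}

This section defines the two main notions and relates them through a norm estimate. Then we list the permanence properties needed in Section~\ref{sec:O2}.

\begin{definition}
An $\HH$-\Cst-algebra $D$ is \emph{$\HH$-exact} if the kernel of $q\colon C\boxtimes D\to(C/I)\boxtimes D$ is $I\boxtimes D$ for all $\G$-\Cst-algebras $C$ and all invariant ideals $I$.
\end{definition}

\begin{definition}\label{def:nuclear}
An equivariant $^*$-homomorphism $j\colon D\to N$ between $\HH$-\Cst-algebras is \emph{$\HH$-nuclear} if there are a regular representation $(\psi,V)$ of $D$ on $\cK$, an equivariant Hilbert $N$-module $\cE$, and an asymptotically invariant net of vectors $\xi_i\in\cK\otimes\cE$ with $\norm{\xi_i}\le1$ and
\begin{equation}\label{eq:coeff}
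\norm{\langle\xi_i,(\psi(d)\otimes1)\xi_i\rangle-j(d)}\to0\qquad\text{for all }d\in D.
\end{equation}
We call $N$, or its coaction, \emph{$\HH$-nuclear} if $\id_N$ is $\HH$-nuclear.
\end{definition}

Taking direct sums, we may allow $\cK$ and $\cE$ to depend on $i$, and we may assume that $\psi_0$ is faithful. After a small perturbation, $\xi_i=(P_i\otimes1)\xi_i$ for projections $P_i$ of finite rank. Then the maps in \eqref{eq:coeff} factor through matrix algebras. Since $\norm{\xi_i}\le1$, expanding the square and using \eqref{eq:coeff} gives
\begin{equation}\label{eq:intertwine}
(\psi(d)\otimes1)\xi_i-\xi_ij(d)\to0,\qquad j(d)^*\langle\xi_i,\xi_i\rangle j(d)\to j(d^*d).
\end{equation}

For $x\in C\boxtimes D$ and a finite rank projection $P$ on $\cK$, let
\[
x_P=(1\otimes P)x(1\otimes P)\in C\otimes\Bound(P\cK).
\]

\begin{theorem}\label{the:nuclear}
Let $D$ be an $\HH$-\Cst-algebra, and let $(\psi,V)$ on $\cK$ be induced by a faithful representation. The following are equivalent:
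\begin{enumerate}
\item $D$ is $\HH$-exact;
\item for all $\omega_1,\dots,\omega_m\in A_*$, $d_1,\dots,d_m\in D$ and $\varepsilon>0$, there is a finite rank projection $P$ on $\cK$ such that
\begin{equation}\label{eq:local}
\norm x\le\norm{x_P}+\varepsilon,\qquad x=\sum_{k=1}^m\iota(\omega_k*c_k)\iota(d_k),
\end{equation}
for all $\G$-\Cst-algebras $C$ and all contractions $c_1,\dots,c_m\in C$;
\item there is an injective $\HH$-nuclear $^*$-homomorphism $j\colon D\to N$.
\end{enumerate}
In this case, we may use the given $\cK$ and take $j=\psi$, $N\subseteq\Bound(\cK)$ unital, and $\cE\subseteq\Bound(\cK,\cL)$ for a Hilbert space $\cL$ with a corepresentation, with the coactions \eqref{eq:delta}.
\end{theorem}

The next three subsections prove this. Since (1) does not depend on $\psi_0$, neither does (2), once we know that they are equivalent.

\subsection{Localisation of norms}

Assume that (2) fails for some $\omega_k$, $d_k$ and $\varepsilon$. For each $P$, choose $C^P$ and contractions $c_k^P\in C^P$ such that the resulting element $x^P$ violates \eqref{eq:local}. Let $C\subseteq\prod C^P$ be generated by $A_**\prod C^P$. It is a $\G$-\Cst-algebra by Lemma~\ref{lem:smooth}(2) for $E=\bigoplus C^P$. Let
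\[
I=\{c\in C:\lim\nolimits_P\norm{c^P}=0\}.
\]
The characteristic function $f_{P_0}$ of $\{P:P\not\ge P_0\}$ is an invariant central multiplier of $C$, and $I$ is the closure of the union of the ideals $f_{P_0}C$. So $I$ is invariant.

The families $c_k=(c_k^P)$ define $x\in C\boxtimes D$ as in \eqref{eq:local}, with image $x^P$ in $C^P\boxtimes D$. The images of an element of $I\boxtimes D$ tend to $0$. Therefore,
\begin{align*}
\norm{q(x)}&=\sup_{P_0}\norm{q(x_{P_0})}=\sup_{P_0}\limsup_P\norm{(x^P)_{P_0}}\le\limsup_P\norm{(x^P)_P}\\
&\le\limsup_P\norm{x^P}-\varepsilon\le\dist(x,I\boxtimes D)-\varepsilon.
\end{align*}
So (1) fails.

Conversely, assume (2), and let $I\subseteq C$ be an invariant ideal. Elements $x$ as in \eqref{eq:local} are dense in $C\boxtimes D$. Fix one, and choose $P$ for a given $\varepsilon$. Let $(e_\lambda)$ be an asymptotically invariant approximate unit in $I$. Replacing $c_k$ by $(1-e_\lambda)c_k$ gives $x^\lambda\in x+I\boxtimes D$, and \eqref{eq:local} applies to $x^\lambda$ with the same $P$. Each matrix entry of $x_P$ has the form $\sum\mu_k*c_k$, where $\mu_k\in A_*$ does not depend on $c_k$. Furthermore,
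\[
\mu*(e_\lambda c)-e_\lambda(\mu*c)=(\id\otimes\mu)\bigl((\gamma(e_\lambda)-e_\lambda\otimes1)\gamma(c)\bigr)\to0.
\]
Hence $\lim\norm{(x^\lambda)_P}=\lim\norm{((1-e_\lambda)\otimes1)x_P}=\norm{q(x_P)}$. So $\dist(x,I\boxtimes D)\le\norm{q(x)}+\varepsilon$. This proves (1).

\subsection{From nuclear embeddings to localisation}

Assume (3), with $\psi_0$ faithful and $\xi_i=(P_i\otimes1)\xi_i$. Realise the linking algebra $N_1=\Comp(N\oplus\cE)$ in a faithful regular representation on $\cL$, with the representation $\rho'$ of $A$. Then $\xi_i$ is an operator $\cL\to\cK\otimes\cL$, and
\[
j_*=\id\boxtimes j\colon C\boxtimes D\to C\boxtimes N_1\subseteq\Mult(C\otimes\Comp(\cL))
\]
is isometric. Apply $\gamma_{\rho'}\otimes\id$ to $x\in C\boxtimes D$, flip the last two legs, and compress by $1\otimes\xi_i$. This defines a linear map $\Theta_i$ with $\norm{\Theta_i(x)}\le\norm{x_{P_i}}$ and, in the notation \eqref{eq:tilde},
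\[
\Theta_i(\iota(c)\iota(d))=(1\otimes\xi_i)^*\gamma_{\tilde\rho}(c)\bigl(1\otimes(\psi(d)\otimes1)\xi_i\bigr).
\]
So (2) follows if $\Theta_i(x)-j_*(x)\to0$ for $x=\iota(\omega*c)\iota(d)$, uniformly in $C$ and in the contraction $c$.

We may assume $\omega=\eta^*\pi(\cdot)\eta'$ with unit vectors $\eta,\eta'$. For a representation $\tau$ of $A$, let $v_\tau(\eta)$ be the isometry $\hW_{\tau\hat\pi'}^*(1\otimes\eta)$. We omit the identity on the leg $C$. Equation~\eqref{eq:anti} gives
\[
\gamma_\tau(\omega*c)=v_\tau(\eta)^*\gamma_\pi(c)_{13}v_\tau(\eta').
\]
Since $\eta\in\hat\pi'(B)\cH$, asymptotic invariance implies $v_{\tilde\rho}(\eta)\xi_i-(\xi_i\otimes1)v_{\rho'}(\eta)\to0$, and similarly for $\eta'$. Let $y=v_{\rho'}(\eta')j(d)$. By \eqref{eq:intertwine}, $\Theta_i(x)$ is asymptotic to
\[
v_{\rho'}(\eta)^*\gamma_\pi(c)_{13}(\xi_i^*\xi_i\otimes1)y.
\]
Also $y^*(\xi_i^*\xi_i\otimes1)y$ is asymptotic to $j(d)^*\xi_i^*\xi_ij(d)$, which converges to $y^*y$. Since $\norm{\xi_i}\le1$, this implies $(\xi_i^*\xi_i\otimes1)y\to y$. Thus $\Theta_i(x)\to\gamma_{\rho'}(\omega*c)j(d)=j_*(x)$. None of the error bounds depends on $C$ or $c$.

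\subsection{From localisation to nuclear embeddings}

Assume (2). Fix $\omega_k$, $d_k$ and $\varepsilon$, and choose $P$ for the tolerance $\varepsilon^2$. Define maps on $A^m=A\oplus\dots\oplus A$ by
\[
T(y)=\sum\rho(\omega_k*y_k)\psi(d_k)\in\Bound(\cK),\qquad S(y)=\Bigl(\sum\iota(\omega_k*y_k)\iota(d_k)\Bigr)_P\in A\otimes\Bound(P\cK).
\]
By \eqref{eq:crossed} and \eqref{eq:local} for $C=\mathbb M_n\otimes A$, we have
\[
\norm{T(y)}\le\norm{S(y)}+\varepsilon^2\norm y\le(1+\varepsilon)\max\{\norm{S(y)},\varepsilon\norm y\}
\]
at all matrix levels. Hence $(S(y),\varepsilon y)\mapsto T(y)/(1+\varepsilon)$ is a complete contraction on a subspace of $(A\otimes\Bound(P\cK))\oplus A^m$. Extend it by Wittstock's theorem \cite{Pa}, and let $\Psi$ be the restriction of the extension to the first summand. Then
\begin{equation}\label{eq:cb}
\norm{T-\Psi\circ S}_{\mathrm{cb}}\le\varepsilon\sum\norm{\omega_k}\norm{d_k}+\varepsilon(1+\varepsilon).
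\end{equation}
A complete contraction from a \Cst-algebra to $\Bound(\cK)$ is a representation multiplied by contractions on both sides \cite{Pa}. So there are a representation $\rho'$ of $A$ on some $\cL$ and contractions $\xi,\zeta\colon\cK\to P\cK\otimes\cL$ with
\[
\Psi(S(y))=\sum\zeta^*\tilde\rho(\omega_k*y_k)(\psi(d_k)\otimes1)\xi.
\]

We now write $d$ for $\psi(d)$ and $\tilde d$ for $\psi(d)\otimes1$. By strict approximation, \eqref{eq:cb} applies to $y_k=W\in\Mult(B\otimes A)$, with all other entries zero. Applying $\omega_k*{}$ to the second leg of $W$ gives $W(b_k\otimes1)$ with $b_k=(\id\otimes\omega_k)W$. Move the leg $B$ to the last place, which turns $W$ into $\hW^*$, and multiply by $V$ on the left. We find that
\[
\norm{\delta(\zeta)^*(\tilde d_k\otimes b_k)(\xi\otimes1)-d_k\otimes b_k}
\]
is at most the right hand side of \eqref{eq:cb}. The slices of $W$ are dense in $B$. So we let the data vary and take the direct sum of the spaces $\cL$. We get nets of contractions $u_i=\delta(\zeta_i)$ and $v_i=\xi_i\otimes1$ with
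\[
u_i^*\tilde xv_i\to x\qquad\text{for all }x\in D\otimes B.
\]

We compute modulo null nets, so that $u^*\tilde xv=x$. Let $e$ run through an approximate unit of $D\otimes B$. Since $u^*\tilde evx=ex$, we have
\[
x^*e^2x\le x^*v^*\tilde e^2vx\le x^*v^*vx\le x^*x.
\]
Hence $v^*vx=x$ and $\tilde evx\to vx$, and then $u^*vx=x$. This gives $x^*(u-v)^*(u-v)x\le0$, so $ux=vx$. Therefore $y^*v^*\tilde xv=y^*x$ for $x,y\in D\otimes B$, and expanding the square gives $(\tilde xv-vx)y=0$. Thus
\begin{equation}\label{eq:three}
\xi_i^*\xi_id\to d,\qquad(\tilde d\xi_i-\xi_id)d'\to0,\qquad z_ix\to0
\end{equation}
for $d,d'\in D$ and $x\in D\otimes B$, where $z_i=\delta(\zeta_i)-\xi_i\otimes1$. The comodule property eliminates $\zeta_i$:
\[
(\id\otimes\Delta_B)z_i-(\delta\otimes\id)z_i=(\delta(\xi_i)-\xi_i\otimes1)\otimes1.
\]
Both terms on the left tend to $0$ after multiplication on the right by an element of $D\otimes B\otimes B$, by \eqref{eq:three} and because $\id\otimes\Delta_B$ and $\delta\otimes\id$ are nondegenerate. Hence $(\delta(\xi_i)-\xi_i\otimes1)x\to0$ for $x\in D\otimes B$.

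Next let $e$ run through an asymptotically invariant approximate unit of $D$. We have
\[
(\delta(\xi_ie)-\xi_ie\otimes1)(1\otimes b)=(\delta(\xi_i)-\xi_i\otimes1)\delta(e)(1\otimes b)+(\xi_i\otimes1)(\delta(e)-e\otimes1)(1\otimes b),
\]
where $\delta(e)(1\otimes b)\in D\otimes B$. Also $e\xi_i^*\tilde d\xi_ie\to ede$ by \eqref{eq:three}. Choosing first $e$ and then $i$, we get a new net of contractions $\xi_i\colon\cK\to P_i\cK\otimes\cL$ with $\xi_i^*\tilde d\xi_i\to d$ and $(\delta(\xi_i)-\xi_i\otimes1)(1\otimes b)\to0$. Let $\varphi\in B_*$ be a state. By Lemma~\ref{lem:smooth}(3), the net $(\varphi*\xi_i)$ is asymptotically invariant and still satisfies \eqref{eq:coeff}.

It remains to find $N$ and $\cE$. The \Cst-algebra $N_1$ generated by $B_**\Bound(\cK\oplus\cL)$ is an $\HH$-\Cst-algebra by Lemma~\ref{lem:smooth}(2). It contains the projection $p$ onto $\cK$ and $D=[B_**D]$. Let $N=pN_1p$ and $\cE=(1-p)N_1p$. Each $\xi_i$ is a finite sum of operators $\eta\otimes t$ with $\eta\in\cK$ and $t\in\Bound(\cK,\cL)$, and $\delta(\eta\otimes t)=V_{13}(\eta\otimes\delta(t))$. Write $\varphi=\varphi'(b\,\cdot)$. By \eqref{eq:regular}, $(1\otimes b)V(\eta\otimes1)$ is a norm limit of finite sums $\sum\eta_k\otimes b_k$. So $\varphi*(\eta\otimes t)$ is a norm limit of sums $\sum\eta_k\otimes(\varphi'(b_k\,\cdot)*t)$. Thus $\varphi*\xi_i\in\cK\otimes\cE$. This completes the proof of Theorem~\ref{the:nuclear}.

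\subsection{Permanence properties}

\begin{lemma}\label{lem:perm}
$\HH$-exactness passes
\begin{enumerate}
\item to $\HH$-\Cst-subalgebras and to closures of increasing unions;
\item to equivariantly split extensions;
\item from $D$ to $D\otimes\cO_2$, with the trivial coaction on $\cO_2$;
\item from $D$ to $\Comp(\cE)$ for an equivariant Hilbert $D$-module $\cE$;
\item from $D^{\mathbb T}$ to $D$ for a continuous circle action by equivariant automorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $\norm{q(x)}$ nor the distance \eqref{eq:dist} changes when $D$ is enlarged. This gives (1). A split extension $D_1\rightarrowtail D_2\twoheadrightarrow D_3$ remains exact under $C\boxtimes{-}$ by \cite[\S5.3]{MRW}. If $x\in C\boxtimes D_2$ and $q(x)=0$, then the image of $x$ in $C\boxtimes D_3$ lies in $I\boxtimes D_3$. Subtracting its lift leaves an element of $C\boxtimes D_1$ that is killed by $q$. This gives (2). Statement (3) follows from $C\boxtimes(D\otimes\cO_2)=(C\boxtimes D)\otimes\cO_2$.

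In (4), the projection onto $D$ in $D\oplus\cE$ is invariant, so its image commutes with $\iota(C)$. Hence $C\boxtimes D$ is a full corner in $C\boxtimes\Comp(D\oplus\cE)$. An ideal is determined by its intersection with a full corner. So the linking algebra is $\HH$-exact, and (1) applies. In (5), the ideal $\ker q/(I\boxtimes D)$ carries a circle action. If it is nonzero, then it contains a nonzero invariant element. This lifts to $C\boxtimes D^{\mathbb T}$, contradicting the exactness of $D^{\mathbb T}$.
\end{proof}

\section{Embeddings into the Cuntz algebra}\label{sec:O2}

The algebra $N$ constructed above is huge, and there is no reason for it to be exact. We are going to replace it by $\cO_2$.

\begin{theorem}\label{the:O2}
A separable, unital $\HH$-\Cst-algebra $D\neq0$ is $\HH$-exact if and only if there are an $\HH$-nuclear continuous coaction on $\cO_2$ and a unital equivariant embedding $D\to\cO_2$.
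\end{theorem}

The main step is the following:

\begin{proposition}\label{pro:step}
Let $D\ne0$ be separable, unital and $\HH$-exact. There are an $\HH$-exact $\HH$-\Cst-algebra $D'\cong\cO_2$ and a unital, injective, $\HH$-nuclear $^*$-homomorphism $j\colon D\to D'$.
\end{proposition}

\begin{proof}[Proof of Theorem~\textup{\ref{the:O2}}]
An $\HH$-nuclear algebra and its $\HH$-\Cst-subalgebras are $\HH$-exact by Theorem~\ref{the:nuclear} and Lemma~\ref{lem:perm}. Conversely, iterate Proposition~\ref{pro:step} to get $D\subseteq D_1\subseteq D_2\subseteq\dotsb$. The inductive limit $N$ is an $\HH$-\Cst-algebra. As a unital inductive limit of copies of $\cO_2$, it is isomorphic to $\cO_2$ by \cite{Ro}.

Let $\xi_i\in\cK\otimes\cE$ witness the $\HH$-nuclearity of $D_k\subseteq D_{k+1}$. Any representation of $D_k$ is contained in the restriction of a representation of $N$. So $\cK$ is contained in a regular representation of $N$, compatibly with $D_k$ and the corepresentations. And $\cE$ is contained in the equivariant Hilbert $N$-module $\cE\otimes_{D_{k+1}}N$. Thus the $\xi_i$ verify \eqref{eq:coeff} for $\id_N$ on $D_k$. Since $\bigcup D_k$ is dense, $N$ is $\HH$-nuclear.
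\end{proof}

The rest of this section proves Proposition~\ref{pro:step}. Realise $D$ in a faithful regular representation on a separable space $\cK$. Theorem~\ref{the:nuclear} gives finite rank projections $P_n$ and an asymptotically invariant sequence of contractions $\xi_n\colon\cK\to\cK\otimes\cL$ with
\[
\xi_n=(P_n\otimes1)\xi_n,\qquad\xi_n^*\xi_n\to1,\qquad(d\otimes1)\xi_n-\xi_nd\to0\quad\text{for }d\in D.
\]
Passing to an invariant subspace, we may assume that $\cL$ is separable. Then we add to $\cL$ a copy of $\ell^2$ with the trivial corepresentation, and fix a unit vector $\lambda_0$ in this summand.

\subsection{A Toeplitz algebra}

Give the Fock space $\cF=\bigoplus_{n\ge0}\cL^{\otimes n}$ the tensor product corepresentations. The creation operators $\ell(\lambda)\colon\eta\mapsto\lambda\otimes\eta$ generate a \Cst-algebra $T_0\cong\cO_\infty$. Since $[B_**\ell(\cL)]=\ell(\cL)$, it is an $\HH$-\Cst-algebra by Lemma~\ref{lem:smooth}(2).

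We show that $T_0$ is $\HH$-exact, following the argument for ordinary exactness in \cite{DS} and using Lemma~\ref{lem:perm}. The subalgebra $\C\subseteq D$ is $\HH$-exact, and hence so is $\Comp(\cL^{\otimes n})$. The fixed point algebra of the gauge action is the closure of the union of the algebras
\[
F_n=\sum_{k\le n}[\ell(\cL)^k\ell(\cL)^{*k}].
\]
Here $F_n$ is an equivariantly split extension of $F_{n-1}$ by the ideal $\Comp(\cL^{\otimes n})$. So $T_0$ and $T=T_0\otimes\cO_2$ are $\HH$-exact. Let
\[
E_0=\Comp(\cK\otimes T_0)=\Comp(\cK)\otimes T_0,\qquad E=\Comp(\cK\otimes T)=E_0\otimes\cO_2.
\]
These are $\HH$-\Cst-algebras, and $D\subseteq\Mult(E_0)\subseteq\Mult(E)$ equivariantly. The isometry $s=1\otimes\ell(\lambda_0)$ is invariant and commutes with $D$.

For a compact operator $y\colon\cK\to\cK\otimes\cL$, let $\ell(y)\in E_0$ be the operator
\[
y\otimes1\colon\cK\otimes\cF\to\cK\otimes\cL\otimes\cF\subseteq\cK\otimes\cF.
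\]
The map $\ell$ is equivariant and $\Bound(\cK)$-bilinear, and $\ell(y)^*\ell(y')=y^*y'$.

\subsection{Almost invariant, almost central projections}

Call a bounded net \emph{good} if it is asymptotically invariant and commutes asymptotically with $D$. The good sequences in $E_0$ and in $E$, modulo null sequences, form \Cst-algebras $R_0\subseteq R$. By Lemma~\ref{lem:unit} for $\Comp(\cK)\subseteq E_0$, given any sequence $(k_n)$ in $E_0$, there is a good sequence of positive contractions $e_n\in\Comp(\cK)$ with
\begin{equation}\label{eq:en}
e_n\to1\text{ strictly},\qquad(1-e_n)k_n\to0.
\end{equation}
Call a good sequence of projections $p_n\in E_0$ \emph{large} if $(1-p_n)sk\to0$ for all $k\in E_0$.

\begin{lemma}\label{lem:large}
There is a large sequence. Any two large sequences give Murray--von Neumann equivalent projections in $R$.
\end{lemma}

\begin{proof}
Choose $(e_n)$ as in \eqref{eq:en} with $k_n=P_n$. The sequence $x_n=\ell(\xi_ne_n^{1/2})$ is good, and $x_n^*s=0$ by the choice of $\lambda_0$. In $R_0$ we have $x^*x=e$ and $ex=x$. Hence $v=x+(1-e)^{1/2}$ is an isometry in the unitalisation of $R_0$, and $p=1-vv^*$ is a projection in $R_0$. Lift it to a sequence of projections. This is large because $v_n^*sk=(1-e_n)^{1/2}sk\to0$ for $k\in E_0$.

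Now let $(p_n)$ and $(p'_n)$ be large. Choose $m(n)\to\infty$ so slowly that $(1-p_n)sP_{m(n)}\to0$. Choose $(e_n)$ as in \eqref{eq:en} with $k_n=p'_n$. The good sequence
\[
y_n=s\,\ell(\xi_{m(n)}e_n)\,p'_n
\]
satisfies $y^*y=p'$ and $py=y$ in $R_0$. So $p\sim p'\oplus r$ for a projection $r\in R_0$. The tensor factor $\cO_2$ gives $p'\sim p'\oplus p'$ over $R$. Therefore $p\sim p'\oplus p'\oplus r\sim p'\oplus p$. By symmetry, $p'\sim p\oplus p'$.
\end{proof}

Fix a large sequence $(p_n)$. Any two subsequences are equivalent by Lemma~\ref{lem:large}, and an equivalence lifts to partial isometries for large indices. Arguing by contradiction, we find that for all sufficiently large $m,n$ there are $w_{m,n}\in E$ with
\[
w_{m,n}^*w_{m,n}=p_m,\qquad w_{m,n}w_{m,n}^*=p_n,
\]
which form a good net for $m,n\to\infty$.

Since $B$ is not commutative, we need one more property to control products of these partial isometries. Call a bounded sequence $(x_n)$ in $E$ \emph{tight} if, for each $b\in B$,
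\[
\sup\nolimits_n\norm{(1\otimes(1-f))\delta(x_n)(1\otimes b)}\to0
\]
as $f$ runs through an approximate unit of $B$, and the same holds for $(x_n^*)$. The tight sequences form a \Cst-algebra. It contains the constant sequences and the good sequences by the Podle\'s condition. By Lemma~\ref{lem:smooth}(1), it also contains $(\varphi*x_n)$ for each bounded sequence $(x_n)$ and each state $\varphi\in B_*$.

Let $z_{m,n}=p_n(\varphi*w_{m,n})p_m$. Then $\norm{z_{m,n}-w_{m,n}}\to0$, and we may assume that this norm is always less than $1/2$. The spectrum of $z_{m,n}^*z_{m,n}$ lies in $\{0\}\cup[1/4,1]$. So the polar part of $z_{m,n}$ is $z_{m,n}g(z_{m,n}^*z_{m,n})$ for a fixed continuous function $g$. We replace $w_{m,n}$ by this polar part. This keeps the properties above, and now $(w_{m,n})_n$ is tight for each $m$.

\subsection{The intertwining argument}

Let $(d_l)$ and $(b_l)$ be dense sequences in $D$ and $B$. Given indices $n_1<n_2<\dotsb$, write
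\[
r_k=p_{n_k},\qquad w_k=w_{n_k,n_{k+1}},\qquad u_1=r_1,\qquad u_{k+1}=w_ku_k.
\]
Then $u_k^*u_k=r_1$ and $u_ku_k^*=r_k$. We can choose the indices so that
\begin{equation}\label{eq:choice}
\norm{w_kd_l-d_lw_k}\le2^{-k},\qquad\norm{(1\otimes b_l)z}\le2^{-k},\qquad\norm{z\,\delta(u_k)(1\otimes b_l)}\le2^{-k}
\end{equation}
for $l\le k$ and for both $z=\delta(w_k)-w_k\otimes1$ and $z=\delta(r_k)-r_k\otimes1$. Indeed, let $n_1,\dots,n_{k-1}$ be fixed. As a function of $n_k$, the element $u_k$ runs through a tight sequence. So there is $f\in B$, independent of $n_k$, such that left multiplication by $1\otimes f$ changes $\delta(u_k)(1\otimes b_l)$ by at most $2^{-k-2}$ for $l\le k$. It is then enough that $p_{n_k}$ and $w_{n_k,n}$, for all $n>n_k$, are sufficiently invariant with respect to $f,b_1,\dots,b_k$ and commute sufficiently well with $d_1,\dots,d_k$. This holds for large $n_k$.

Let $D'=r_1Er_1$. Since
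\[
u_{k+1}^*du_{k+1}-u_k^*du_k=u_{k+1}^*(dw_k-w_kd)u_k,
\]
the limit $j(d)=\lim u_k^*du_k\in D'$ exists for all $d\in D$. The map $j$ is a unital $^*$-homomorphism because $(r_k)$ commutes asymptotically with $D$. Largeness gives $\norm{j(d)}=\lim\norm{dr_k}\ge\norm{dsx}=\norm{dx}$ for all contractions $x\in E_0$. So $j$ is injective. We have $\cO_\infty\otimes\cO_2\cong\cO_2$ by \cite{KP}, and all nonzero projections in $\Comp(\cK)\otimes\cO_2$ are equivalent. Hence $D'\cong\cO_2$.

Now we construct the coaction on $D'$. The contractions $Y_k=(u_k^*\otimes1)\delta(u_k)$ satisfy
\[
Y_{k+1}-Y_k=(u_{k+1}^*\otimes1)(\delta(w_k)-w_k\otimes1)\delta(u_k).
\]
By \eqref{eq:choice}, $(1\otimes b)Y_k$ and $Y_k(1\otimes b)$ converge in norm for all $b\in B$. So $Y_k$ converges strictly to some $Y\in\Mult(E\otimes B)$. We have
\begin{gather*}
Y_kY_k^*=(u_k^*\otimes1)\delta(r_k)(u_k\otimes1),\qquad Y_k^*Y_k=\delta(u_k)^*(r_k\otimes1)\delta(u_k),\\
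(Y_k)_{12}(\delta\otimes\id)Y_k-(\id\otimes\Delta_B)Y_k=(u_k^*)_1\,(\delta(r_k)-r_k\otimes1)_{12}\,(\delta\otimes\id)\delta(u_k).
\end{gather*}
The estimates \eqref{eq:choice} for $r_k$ now give
\[
YY^*=r_1\otimes1,\qquad Y^*Y=\delta(r_1),\qquad Y_{12}(\delta\otimes\id)Y=(\id\otimes\Delta_B)Y.
\]
Let $\epsilon$ be the coaction on $\cK\otimes T$. These equations show that $x\mapsto Y\epsilon(x)$ makes $\cX=r_1(\cK\otimes T)$ an equivariant Hilbert $T$-module. So $D'=\Comp(\cX)$ is an $\HH$-\Cst-algebra with the coaction $\delta'(x)=Y\delta(x)Y^*$. It is $\HH$-exact by Lemma~\ref{lem:perm}(4).

Let $\cE$ be the equivariant Hilbert $D'$-module $\Comp(\cX,T)$. The $u_k$ belong to $\Comp(\cX,\cK\otimes T)=\cK\otimes\cE$, where the coaction is $u\mapsto\delta(u)Y^*$. Up to terms that tend to $0$ in norm,
\begin{gather*}
\delta(u_k)Y^*(1\otimes b)\approx\delta(u_k)Y_k^*(1\otimes b)=\delta(r_k)(u_k\otimes b)\approx u_k\otimes b,\\
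(1\otimes b)\delta(u_k)Y^*\approx(r_k\otimes b)\delta(u_k)Y^*=(u_k\otimes b)Y_kY^*\approx u_k\otimes b.
\end{gather*}
Thus $(u_k)$ is asymptotically invariant. This implies that $j$ is equivariant:
\[
(1\otimes b)\delta'(j(d))(1\otimes b')=\lim(u_k^*\otimes b)\delta(d)(u_k\otimes b')=(j\otimes\id)\bigl((1\otimes b)\delta(d)(1\otimes b')\bigr).
\]
Finally, $\langle u_k,(d\otimes1)u_k\rangle\to j(d)$ by the definition of $j$. So $j$ is $\HH$-nuclear, and Proposition~\ref{pro:step} is proved.

\section{Exact quantum groups}

In this section, we relate $\HH$-nuclearity and $\HH$-exactness to crossed products. We begin with two familiar forms of Fell's absorption principle.

\begin{lemma}\label{lem:Fell}
Let $D$ be an $\HH$-\Cst-algebra.
\begin{enumerate}
\item If $(\sigma,U)$ is a covariant representation of $D$, then $(\sigma\otimes1,U_{13}\hW_{\pi3})$ is equivalent to the regular representation induced by $\sigma$.
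\item If $(\psi,V)$ is a regular representation and $V'$ is a corepresentation on $\cL$, then $(\psi\otimes1,V_{13}V'_{23})$ is equivalent to $(\psi\otimes1,V_{13})$. The equivalence commutes with all operators on $\cL$ that commute with $V'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:Heis} gives $U_{1\hat\pi}U_{13}\hW_{\pi3}=\hW_{\pi3}U_{1\hat\pi}$. So $U_{1\hat\pi}$ is an equivalence as in (1). For (2), let $Z=(\id\otimes\hat\pi')V'$ act on $\cL$ and on the factor $\cH$ of $\cK$. It commutes with $\psi(D)$, and $V_{13}V'_{23}Z=ZV_{13}$ by \eqref{eq:anti}.
\end{proof}

\begin{proposition}\label{pro:amenable}
Let $N$ be $\HH$-nuclear. Then $N$ and $N\rtimes\HH$ are nuclear, and every covariant representation of $N$ integrates to a representation of $N\rtimes\HH$.
\end{proposition}

\begin{proof}
The maps in \eqref{eq:coeff} show that $N$ is nuclear. Let $(\sigma,U)$ be a covariant representation on $\cK_1$, and let $F\subseteq\Bound(\cK_1)$ be a \Cst-algebra that commutes with $\sigma(N)$ and $U$. The Hilbert space $\cL=\cE\otimes_\sigma\cK_1$ carries a corepresentation $V'$ and a commuting representation of $F$. The vectors $\xi_i$ become $F$-linear contractions $\cK_1\to\cK\otimes\cL$. Let $\tilde V=V_{13}V'_{23}$. Asymptotic invariance and \eqref{eq:coeff} give
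\[
\xi_i^*(\psi(n)\otimes f)\,(\id\otimes\varphi)(\tilde V)\,\xi_i\to\sigma(n)f\,(\id\otimes\varphi)(U)
\]
for $n\in N$, $f\in F$ and $\varphi\in B_*$. With Lemma~\ref{lem:Fell}(2), we get
\[
\Bigl\lVert\sum\sigma(n_k)(\id\otimes\varphi_k)(U)f_k\Bigr\rVert\le\Bigl\lVert\sum\psi(n_k)(\id\otimes\varphi_k)(V)\otimes f_k\Bigr\rVert_{\min}.
\]
For $F=\C$, this says that $(\sigma,U)$ integrates. For general $F$, it says that the maximal and minimal tensor products with $N\rtimes\HH$ agree.
\end{proof}

We call $\HH$ \emph{exact} if $J\rtimes\HH$ is the kernel of $D\rtimes\HH\to(D/J)\rtimes\HH$ for all $\HH$-\Cst-algebras $D$ and all invariant ideals $J$. Here $(D/J)\rtimes\HH$ is the image of $D\rtimes\HH$ in the regular representation induced by a faithful representation of $D/J$.

\begin{theorem}\label{the:qg}
The following are equivalent:
\begin{enumerate}
\item $\HH$ is exact;
\item the coaction on $C/I$ is injective for each $\G$-\Cst-algebra $C$ and each invariant ideal $I$;
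\item there are a unital $\HH$-\Cst-algebra $N\ne0$, an equivariant Hilbert $N$-module $\cE$ and an asymptotically invariant net $\xi_i\in\cH\otimes\cE$ with $\langle\xi_i,\xi_i\rangle\to1$;
\item there is an $\HH$-nuclear continuous coaction on $\cO_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $C\boxtimes\C=\gamma_\pi(C)$, condition (2) says that $\C$ is $\HH$-exact. So (2), (3) and (4) are equivalent by Theorems \ref{the:nuclear} and~\ref{the:O2}.

Dual coactions are left coactions. The unitary antipode turns a left coaction into a right coaction on the opposite algebra. So (1) and (2) are equivalent to their versions for left coactions.

Let $\hat\gamma$ be the dual coaction on $D\rtimes\HH$, see \cite[\S6.3]{MRW}. If $\Phi$ is a representation of $D\rtimes\HH$ with covariant pair $(\sigma,U)$, then $(\pi\otimes\Phi)\hat\gamma$ has the covariant pair in Lemma~\ref{lem:Fell}(1), up to a flip. Hence
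\begin{equation}\label{eq:dual}
(\pi\otimes\Phi)\hat\gamma\text{ is equivalent to the regular representation induced by }\sigma.
\end{equation}

Assume (2). Let $\Phi$ have the kernel $J\rtimes\HH$, which is an invariant ideal. By (2), $(\pi\otimes\Phi)\hat\gamma$ has the same kernel. It factors through $(D/J)\rtimes\HH$ by \eqref{eq:dual} because $\sigma(J)=0$. This proves (1).

Assume (1), and let $I\subseteq C$ be invariant. Let $I'\supseteq I$ be the kernel of $(q\otimes\id)\gamma$. Then $C/I'\subseteq\Mult(C/I\otimes A)$ is a $\G$-\Cst-algebra for the coaction $\id\otimes\Delta_A$. We must show $I'=I$. Let $D=C\rtimes\G$ and $J=I\rtimes\G$. For regular quantum groups, there is a natural duality isomorphism $C\rtimes\G\rtimes\HH\cong C\otimes\Comp(\cH)$, see \cite{BS,NV}. It maps $J\rtimes\HH$ onto $I\otimes\Comp(\cH)$.

Let $\Phi$ be a representation of $D$ with kernel $J$, and let $\Phi'=(\hat\pi\otimes\Phi)\hat\delta$, where $\hat\delta$ is the dual coaction on $D$. The representation $\sigma$ of $C$ underlying $\Phi$ is covariant and vanishes on $I$. So it vanishes on $I'$. By \eqref{eq:dual} for $\G$, the representation $\Phi'$ factors through $(C/I')\rtimes\G$. So the regular representation of $D\rtimes\HH$ induced by $\Phi'$ vanishes on $I'\otimes\Comp(\cH)$. By the two parts of Lemma~\ref{lem:Fell}, it is a multiple of the regular representation induced by $\Phi$. The kernel of the latter is $I\otimes\Comp(\cH)$ by (1). Thus $I'=I$.
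\end{proof}

\begin{corollary}\label{cor:MRW}
Let $\HH$ be exact and let $D$ be a separable $\HH$-\Cst-algebra. The following are equivalent:
\begin{enumerate}
\item $D$ is exact in the sense of \cite[\S5.3]{MRW}, that is, ${-}\boxtimes_\chi D$ preserves extensions of $\G_1$-\Cst-algebras for all quantum groups $\G_1$ and all bicharacters $\chi$;
\item $D$ is $\HH$-exact;
\item $D$ embeds equivariantly into $\cO_2$ with an $\HH$-nuclear continuous coaction.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[\S5.1]{MRW}, it is enough to test (1) for $\G_1=\G$ and $\chi=W$. Every invariant ideal gives an extension of $\G$-\Cst-algebras by Theorem~\ref{the:qg}(2). So (1) and (2) are equivalent. If $D$ is $\HH$-exact, then so is its unitalisation by Lemma~\ref{lem:perm}(2). Hence Theorem~\ref{the:O2} gives the equivalence with (3).
\end{proof}

For groups, the next result is due to Kirchberg and Wassermann \cite{KW}.

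\begin{corollary}
A regular closed quantum subgroup $\HH_1$, in the sense of Vaes, of an exact regular quantum group $\HH$ is exact.
\end{corollary}

\begin{proof}
Let $A_1$ be the \Cst-algebra of the dual of $\HH_1$. There is an injective morphism $\kappa\colon A_1\to A$ that preserves the comultiplications. Composition with $\id\otimes\kappa$ preserves continuous coactions and invariant ideals, and it detects injectivity. So condition (2) in Theorem~\ref{the:qg} passes from $\HH$ to $\HH_1$.
\end{proof}

\section{Examples of exact coactions}

We first compare our conditions with the usual ones for groups. Then we treat discrete and compact quantum groups.

\subsection{Locally compact groups}

Let $\HH$ be a group $H$. Coactions of $\HH$ are actions of $H$, and the coactions on quotients are injective because $B$ has a counit. So exactness of $\HH$ has its usual meaning. In Theorem~\ref{the:qg}(3), we may take $\xi_i\in L^2(H,\cE)$ with compact support. For a state $\tau$ on $N$, let
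\[
k_i(g,h)=\tau(\langle g\cdot\xi_i,h\cdot\xi_i\rangle).
\]
These continuous positive definite kernels vanish when $g^{-1}h$ is outside a compact set depending on $i$. They converge to $1$, uniformly for $g^{-1}h$ in any fixed compact set. Such kernels exist if and only if $H$ acts amenably on a compact space \cite{AD,DL}. So we recover the main result of \cite{BCL}.

An $\HH$-nuclear action on $N$ is amenable. To see this, let $(\sigma,U)$ in the proof of Proposition~\ref{pro:amenable} be the universal covariant representation, and let $Z$ be the centre of $\sigma(N)''$. The algebra $L^\infty(H)\mathbin{\bar\otimes}Z$ acts covariantly on $\cK\otimes\cL$ and commutes with $\psi(N)\otimes1$. By \eqref{eq:intertwine} and asymptotic invariance, any cluster point of the maps $x\mapsto\xi_i^*x\xi_i$ is an equivariant conditional expectation $L^\infty(H)\mathbin{\bar\otimes}Z\to Z$. Its existence is one of the equivalent definitions of amenability \cite{OS}.

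\subsection{Discrete and compact quantum groups}

These are always regular.

\begin{proposition}
If $\HH$ is discrete, then $D$ is $\HH$-exact if and only if $D\rtimes\HH$ is an exact \Cst-algebra. If $\HH$ is compact, then $D$ is $\HH$-exact if and only if $D$ is an exact \Cst-algebra.
\end{proposition}

\begin{proof}
If $C_0$ has the trivial coaction, then $C_0\boxtimes D=C_0\otimes D$ and $(C_0\otimes A)\boxtimes D=C_0\otimes(D\rtimes\HH)$. So both conditions are necessary. Now let $x\in C\boxtimes D$ with $q(x)=0$.

If $\HH$ is discrete, then $A$ is unital and $C\boxtimes D\subseteq C\otimes(D\rtimes\HH)$. Exactness gives $x\in I\otimes(D\rtimes\HH)$. So $x\in I\boxtimes D$ by \eqref{eq:dist}.

If $\HH$ is compact, then $B$ is unital and $C\boxtimes D\subseteq(C\rtimes\G)\otimes D$. Let $\Phi$ be a representation of $C\rtimes\G$ with kernel $I\rtimes\G$, with underlying representations $\sigma$ of $C$ and $\tau$ of $B$. By covariance, conjugation by $W_{\tau\rho}$ turns $(\Phi\otimes\psi)(x)$ into $(\sigma\otimes\id)(x)$. This vanishes because $\sigma(I)=0$. Since $D$ is exact, $x\in(I\rtimes\G)\otimes D$. Again \eqref{eq:dist} gives $x\in I\boxtimes D$.
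\end{proof}

\begin{corollary}
If $\HH$ is discrete, then its reduced group \Cst-algebra $A$ is exact if and only if there is a continuous coaction on $\cO_2$ for which $\cO_2\rtimes\HH$ is nuclear. If $\HH$ is compact, then a separable $\HH$-\Cst-algebra embeds equivariantly into $\cO_2$ with some continuous coaction if and only if it is an exact \Cst-algebra.
\end{corollary}

\begin{proof}
Subalgebras of nuclear \Cst-algebras are exact, and $A\subseteq\cO_2\rtimes\HH$ if $\HH$ is discrete. Conversely, if $\HH$ is discrete and $A=\C\rtimes\HH$ is exact, then Theorem~\ref{the:O2} and Proposition~\ref{pro:amenable} apply. If $\HH$ is compact, then $\C$ is $\HH$-exact, so $\HH$ is exact and Corollary~\ref{cor:MRW} applies.
\end{proof}

\end{document}
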